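\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\e{\mathbf e}
\DeclareMathOperator{\im}{Im}

\title{\bf Sharp conditions for the recovery of Gauss sums\\
and for supershifts with periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo, Sabadini, Struppa and Yger recovered the generalized quadratic Gauss
sums from the low frequencies of a compactly supported $\mathscr C^2$ function.
Their formula keeps $K$ harmonics of a Dirac comb and uses superoscillations
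whose orders grow faster than every exponential of $K$. We find the optimal
growth condition for this formula. The critical order is a multiple of
$K^4/\log K$, and we determine the constant and the second order term for every
H\"older exponent $s>0$. We also answer the question which these authors left
open for the Schr\"odinger equation with a real periodic potential: the
supershift property holds in the sense of distributions if and only if the
potential is entire, and it always holds in the sense of ultradistributions.
Along the way we prove their later conjecture that regular supershifts on $\R$
are entire.
\end{abstract}

\section{Introduction}

Superoscillations originate in the theory of weak values \cite{aav}; a
systematic account is given in \cite{memoir}. The basic example is built on the
coefficients and the operators
$$
C_\nu(N,a)=\binom N\nu\Big(\frac{1+a}2\Big)^{N-\nu}\Big(\frac{1-a}2\Big)^\nu,
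\qquad
\B_Nf(a)=\sum_{\nu=0}^NC_\nu(N,a)\,f\Big(1-\frac{2\nu}N\Big).
$$
The Bernstein polynomial $\B_Nf$ only involves values of $f$ on $[-1,1]$.
Nevertheless, for $f(u)=e^{iux}$, one has $\B_Nf(a)\to f(a)$ at every real $a$.
A function $f$ with this property, scalar or vector valued, is called a
{\it supershift}.

A link with arithmetic is provided by the Talbot effect. Under the free
Schr\"odinger equation, the Dirac comb $\sum_k\delta(x-k)$ becomes, at time
$p/(2\pi q)$, the measure $q^{-1}\sum_{\kappa}G(-p,\kappa,q)\,\delta(x-\kappa/q)$,
where
$$
G(-p,\kappa,q)=\sum_{\ell=0}^{q-1}e^{2i\pi(-p\ell^2+\kappa\ell)/q}
$$
is a generalized quadratic Gauss sum \cite{hb,dhv}. Here $1\le p<q$ are coprime,
and we may assume $0\le\kappa<q$. Colombo, Sabadini, Struppa and Yger
\cite{cssy} truncate the comb and replace the modulation and the translation
which describe the evolution of each harmonic by superoscillating
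approximations, of orders $N$ and $N'$. With
$\widehat\varphi(\xi)=\int\varphi(x)e^{-i\xi x}dx$, this leads to the sums
\begin{multline}\label{defS}
S_{K,N,N'}(\varphi)=\sum_{k=-K}^K\sum_{\nu=0}^N\sum_{\nu'=0}^{N'}
C_\nu\Big(N,\frac{2k}q\Big)\,C_{\nu'}(N',2kp)\\
\times\exp\Big(-2i\pi\Big(\frac12-\frac\nu N\Big)
\Big(\kappa+\frac12-\frac{\nu'}{N'}\Big)\Big)\,
\widehat\varphi\Big(2\pi\Big(\frac12-\frac\nu N\Big)\Big)
\end{multline}
(see Remark \ref{rem-misprint} for the normalization), in which only the
restriction of $\widehat\varphi$ to $[-\pi,\pi]$ appears. Their main result
\cite[Theorem 3.1]{cssy} is that
\begin{equation}\label{recovery}
\lim_{K\to\infty}S_{K,N_K,N'_K}(\varphi)=G(-p,\kappa,q)\,\varphi(0)
\end{equation}
for $\varphi$ of class $\mathscr C^2$ with support in $[-1,1]$, provided that
$(\log N_K)/K$ and $(\log N'_K)/K$ tend to infinity. We know of no later
weakening of this hypothesis. The closest work is \cite{css}, where a sufficient
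condition is obtained for a similar joint limit, concerning the Weierstrass
function and a single superoscillating sequence.

Our first aim is to find the exact growth condition under which
\eqref{recovery} holds. We prove in Theorem \ref{thm-main} that, for functions
of smoothness $s>0$, it is
\begin{equation}\label{sharp}
2\pi^2\,\frac{p^2}{q^2}\,K^4\Big(\frac1{N_K}+\frac1{N'_K}\Big)
\le s\log K-\log\log K+O(1).
\end{equation}
For instance, the whole conclusion of \cite[Theorem 3.1]{cssy} holds with
$$
N_K=N'_K=\big\lceil 2\pi^2K^4/\log K\big\rceil,
$$
and it becomes false if $2\pi^2$ is replaced by any smaller positive constant.
With $N_K=N_K'=K^4$, H\"older continuity of $\varphi$ is enough.

Our second aim concerns the evolution $\phi^\omega$ of $e^{i\omega x}$ under
\begin{equation}\label{schr}
\Big(i\frac{\partial}{\partial t}+\frac{\partial^2}{\partial x^2}\Big)\phi
=V(x)\,\phi,
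\end{equation}
where $V$ is real, smooth and $2\pi$-periodic. In \cite[Theorem 4.2]{cssy} the
supershift property is obtained for truncated expressions only. Whether
$\omega\mapsto\phi^\omega$ is itself a supershift in $\mathscr D'$ is left open
in \cite[Remark 4.3]{cssy}, where a negative answer is expected and
ultradistributions are suggested as a remedy. The problem is discussed again in
\cite[Example 2.11]{reg} and \cite[Remark 3.5]{irreg}. We show in Theorem
\ref{thm-periodic} that the answer is positive exactly when $V$ extends to an
entire function. Proposition \ref{prop-ultra} confirms the suggestion about
ultradistributions.

Two tools are prepared in \textsection\ref{sec2}. The first is an asymptotic
formula for two coupled superoscillating sequences with large frequencies. For
a single sequence, the Gaussian factor which appears in it is known from Berry
and Popescu \cite{bp}; see also \cite{bgs}. The second is a converse to
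Kantorovich's theorem on the Bernstein polynomials of entire functions. It
settles the conjecture of \cite{irreg}, which was proved there for periodic
functions. Gauss sums are treated in \textsection\ref{sec3} and periodic
potentials in \textsection\ref{sec4}.

\section{Bernstein polynomials far from the sampling interval}\label{sec2}

The letters $C$ and $c$ denote positive constants which may change from line to
line. Given $N,N'\in\N^*$, we set $u_\nu=1-2\nu/N$, $v_{\nu'}=1-2\nu'/N'$ and
$$
h=\frac1N+\frac1{N'},\qquad
T(a,b,y)=\sum_{\nu=0}^N\sum_{\nu'=0}^{N'}C_\nu(N,a)\,C_{\nu'}(N',b)\,
e^{-\frac{i\pi}2u_\nu(v_{\nu'}+y)}.
$$

\begin{lemma}\label{lem-gauss}
For every $Y>0$ there are $\varepsilon_0,C>0$ with the following property. If
$R\ge1$, $a,b\in[-R,R]$, $y\in\C$, $|y|\le Y$ and
$\varepsilon:=hR^3\le\varepsilon_0$, then
$$
T(a,b,y)=\exp\Big(-\frac{i\pi}2a(b+y)+\frac{\pi^2}8a^2b^2h\Big)(1+r),
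\qquad |r|\le C\varepsilon .
$$
\end{lemma}

\begin{proof}
Let $\lambda=-i\pi/2$, $m(w)=e^{-aw}(\cosh w+a\sinh w)$ and
$$
M(z)=\sum_{\nu}C_\nu(N,a)\,e^{z(u_\nu-a)}=m(z/N)^N.
$$
We have $|m(w)|\le e^{2R|w|}$, $m(0)=1$, $m'(0)=0$ and $m''(0)=1-a^2$. Hence
$|m(w)-1|\le1/2$ for $|w|\le4c_0/R$, with an absolute constant $c_0>0$.
Cauchy's inequalities give, for $|w|\le2c_0/R$,
\begin{equation}\label{logm}
\log m(w)=\tfrac12(1-a^2)w^2+O(R^3|w|^3),\qquad(\log m)'(w)=O(R^2|w|).
\end{equation}
Put $z_0=\lambda(b+y)$. If $\varepsilon_0$ is small, then
$|z_0|\le CR\le c_0N/R$, so that
\begin{equation}\label{Mz0}
M(z_0)=\exp\Big(\frac{\pi^2a^2b^2}{8N}+O(\varepsilon)\Big).
\end{equation}
The entire function $F(z)=M(z_0+z)/M(z_0)$ satisfies
\begin{equation}\label{fock}
\log|F(z)|\le C\varepsilon(1+|z|^2)\qquad(z\in\C).
\end{equation}
Indeed, for $|z|\le c_0N/R$, the left side is at most $CR^2(R+|z|)|z|/N$ by
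\eqref{logm}. For $|z|>c_0N/R\ge|z_0|$ it is at most
$4R|z|+C\varepsilon\le CR^2|z|^2/N+C\varepsilon$. Using \eqref{fock} on the
circle $|z|^2=j/\varepsilon$, we find
$$
|F^{(j)}(0)|\le C^j\,j!\,(\varepsilon/j)^{j/2}\qquad(j\ge1).
$$
Define $\tilde M$ and $\tilde F$ in the same way, with $(N',b,\lambda a)$ in
place of $(N,a,z_0)$. They obey the same estimates, with $N'$ in place of $N$
in \eqref{Mz0}. We write
$$
u(v+y)=a(b+y)+(b+y)(u-a)+a(v-b)+(u-a)(v-b)
$$
and expand $e^{\lambda(u-a)(v-b)}$ in a power series. This gives the identity
$$
T(a,b,y)=e^{\lambda a(b+y)}M(z_0)\tilde M(\lambda a)
\Big(1+\sum_{j\ge1}\frac{\lambda^j}{j!}F^{(j)}(0)\tilde F^{(j)}(0)\Big).
$$
The $j$-th term of the series is bounded by $(C\varepsilon)^j$, and the lemma
follows from \eqref{Mz0}.
\end{proof}

Kantorovich's theorem states that, for an entire function $F$, one has
$\B_NF\to F$ locally uniformly in $\C$ \cite[Theorem 4.1.1]{lorentz}. The
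convergence is uniform when $F$ ranges over a locally bounded family of entire
functions \cite[\textsection3]{reg}. Here is the converse.

\begin{theorem}\label{thm-converse}
Let $f$ be continuous on $[-1,1]$. If $\sup_N|\B_Nf(a)|<\infty$ for every
$a\in\R$, then $f$ is the restriction of an entire function.
\end{theorem}

\begin{proof}
Let $g(u)=f(1-2u)$. In terms of forward differences with step $1/N$,
$$
\B_Nf(1-2u)=\sum_{j=0}^Nd_{N,j}u^j,\qquad d_{N,j}=\binom Nj\Delta_{1/N}^jg(0).
$$
Fix $R\ge2$. By hypothesis, there is $A$ such that all these polynomials are
bounded by $A$ on a subset of $[-R,R]$ of measure at least $R$. By the Remez
inequality and Bernstein's estimate for the growth of a polynomial off a segment
\cite[\textsection5.1]{be}, the $N$-th polynomial is bounded by $AC_0^N$ on the
disc $|u|\le R$, where $C_0$ is absolute. Thus $|d_{N,j}|\le AC_0^NR^{-j}$.
Since $R$ is arbitrary,
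\begin{equation}\label{etaN}
\eta_N:=\sum_{N<j\le2N}|d_{2N,j}|=O(\varepsilon^N)
\quad\text{for every }\varepsilon>0.
\end{equation}

Let $Q_N(u)=\sum_{j\le N}\Delta^j_{1/N}g(0)\binom{Nu}j$ be the polynomial which
interpolates $g$ at the points $\nu/N$, $0\le\nu\le N$. Split $Q_{2N}=P_1+P_2$,
where $P_1$ collects the terms with $j\le N$. Since
$\binom\nu j\le\binom{2N}j$ for $0\le\nu\le2N$, we have $|P_2|\le\eta_N$ at the
points $\nu/(2N)$. The polynomial $Q_N-P_1$ has degree at most $N$ and agrees
with $P_2$ at the points $\nu/N$. By Lagrange's formula, a polynomial of degree
at most $n$ which is bounded by $1$ at the points $\nu/n$ is bounded for
$|u|\le r$ by
$$
\sum_{\nu=0}^n\frac{(n(r+1))^n}{\nu!\,(n-\nu)!}\le(2e(r+1))^n.
$$
Applying this to $P_2$ and to $Q_N-P_1$, we get
$|Q_{2N}-Q_N|\le2\eta_N(2e(r+1))^{2N}$ for $|u|\le r$. By \eqref{etaN}, the
sequence $(Q_{2^l})_l$ converges locally uniformly in $\C$. Its limit is entire
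and agrees with $g$ at the dyadic points of $[0,1]$, hence on $[0,1]$.
\end{proof}

\begin{corollary}
A continuous function $f$ on $\R$ satisfies $\B_Nf(a)\to f(a)$ for all $a\in\R$
if and only if it is the restriction of an entire function. In particular, every
regular $\C$-supershift on $\R$ in the sense of \cite{irreg} is entire, as
conjectured there.
\end{corollary}

\begin{proof}
If the convergence holds, then $f$ agrees on $[-1,1]$ with an entire function
$F$, and $f(a)=\lim\B_NF(a)=F(a)$ on $\R$. The other implication is
Kantorovich's theorem. Finally, this convergence is one of the requirements in
the definition of a regular $\C$-supershift on $\R$.
\end{proof}

\section{The free case: optimal orders for the recovery of Gauss sums}
\label{sec3}

We fix $p,q,\kappa$ as in the introduction and $s>0$. Constants may depend on
these four numbers only. Let $\|\cdot\|_s$ be the usual $\mathscr C^s$ norm on
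$\R$ (the H\"older norm if $s\notin\N$), and let $\mathscr C^s_0$ be the closure
of $\mathscr D(]-1,1[)$ for this norm. If $s$ is an integer, $\mathscr C_0^s$
consists of all $\mathscr C^s$ functions with support in $[-1,1]$. In general it
contains all those of class $\mathscr C^{s'}$ with $s'>s$. We write
$\e(x)=e^{2i\pi x}$ and
$$
\gamma=\frac{2\pi^2p^2}{q^2},\qquad\Lambda=\gamma hK^4,\qquad
w_k=e^{\gamma hk^4},\qquad\chi(k)=\e\Big(-\frac{pk^2+\kappa k}q\Big).
$$
The object to be estimated is the linear form
$$
\mathcal E(\varphi)=S_{K,N,N'}(\varphi)-G(-p,\kappa,q)\,\varphi(0).
$$

By the definition of $T$,
$$
S_{K,N,N'}(\varphi)=\sum_{|k|\le K}\int\varphi(x)\,
T\big(2k/q,\,2kp,\,2(\kappa+x)\big)\,dx.
$$
Let $\langle k\rangle=\max(1,|k|)$. We apply Lemma \ref{lem-gauss} with $Y=2q+2$
and $R=2p\langle k\rangle$, which is possible as soon as
\begin{equation}\label{range}
K\ge2,\qquad hK^3\le\varepsilon_0/(2p)^3.
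\end{equation}
For $\varphi$ supported in $[-1,1]$ we obtain $S_{K,N,N'}=S^0+S^1$, where
\begin{equation}\label{split}
\begin{split}
S^0(\varphi)&=\sum_{|k|\le K}w_k\,\chi(k)\,\widehat\varphi(2\pi k/q),\\
S^1(\varphi)&=\sum_{|k|\le K}w_k\,\chi(k)\,\widehat{\varphi r_k}(2\pi k/q).
\end{split}
\end{equation}
The functions $r_k$ are entire and are $O(h\langle k\rangle^3)$ on the complex
disc $|x|\le2$. Therefore
\begin{equation}\label{rk}
\sup_{[-1,1]}|r_k^{(j)}|\le C_j\,h\langle k\rangle^3\qquad(j\ge0).
\end{equation}
We shall also use the finite Fourier expansion
\begin{equation}\label{chi}
\chi(k)=\frac1q\sum_{j\bmod q}G(-p,\kappa+j,q)\,\e(jk/q).
\end{equation}

\begin{proposition}\label{prop-upper}
Under \eqref{range}, every $\varphi$ of class $\mathscr C^s$ with support in
$[-1,1]$ satisfies
$$
|\mathcal E(\varphi)|\le C\,\big(e^\Lambda K^{-s}+Kh\big)\,(\log K)\,
\|\varphi\|_s .
$$
\end{proposition}

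\begin{proof}
Assume $\|\varphi\|_s\le1$ and put $\Sigma=h\sum_{m=1}^Km^{3-s}w_m$. By
\eqref{rk}, $\|\varphi r_k\|_s\le Ch\langle k\rangle^3$. Hence
$|\widehat{\varphi r_k}(2\pi k/q)|\le Ch\langle k\rangle^{3-s}$ and
$|S^1(\varphi)|\le C\Sigma$.

The $q$-periodic function $\Phi(x)=\sum_l\varphi(x+lq)$ has Fourier coefficients
$q^{-1}\widehat\varphi(2\pi k/q)$. It equals $\varphi(0)$ on $q\Z$ and vanishes
at the other integers. By the theorems of Jackson and Lebesgue
\cite[Chapters II and III]{zygmund}, its Fourier partial sums $\Phi_m$ satisfy
$\|\Phi_m-\Phi\|_\infty\le C(m+1)^{-s}\log(m+2)$. In view of \eqref{chi}, the
same bound holds for
\begin{align*}
d_m&:=\sum_{|k|\le m}\chi(k)\,\widehat\varphi(2\pi k/q)-G(-p,\kappa,q)\varphi(0)\\
&\phantom{:}=\sum_{j\bmod q}G(-p,\kappa+j,q)\,(\Phi_m-\Phi)(j).
\end{align*}
Since $w_0=1$, summation by parts gives
$$
S^0(\varphi)-G(-p,\kappa,q)\varphi(0)=w_Kd_K-\sum_{m=0}^{K-1}(w_{m+1}-w_m)d_m.
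$$
As $0\le w_{m+1}-w_m\le4\gamma h(m+1)^3w_{m+1}$, we conclude that
$$
|\mathcal E(\varphi)|\le C(e^\Lambda K^{-s}+\Sigma)\log K.
$$

It remains to estimate $\Sigma$. The terms with $m>K/2$ contribute at most
$$
CK^{-s}\Big(hK^3e^\Lambda+\int_0^Kht^3e^{\gamma ht^4}dt\Big)\le CK^{-s}e^\Lambda.
$$
The logarithm of $t^{3-s}e^{\gamma ht^4}$ is convex in $\log t$, so its maximum
on $[1,K/2]$ is attained at an endpoint. The terms with $m\le K/2$ thus
contribute at most
$$
CKh\big(1+K^{3-s}e^{\Lambda/16}\big)\le C\big(Kh+K^{-s}\Lambda e^{\Lambda/16}\big)
\le C(Kh+K^{-s}e^\Lambda),
$$
which ends the proof.
\end{proof}

The first term in this estimate cannot be improved, not even by a logarithm. As
in the classical lower bound for the Lebesgue constants, we test $\mathcal E$ on
a function which oscillates at the cut-off frequency.

\begin{proposition}\label{prop-lower}
Assume \eqref{range} and $L:=K/(1+\Lambda)\ge8$. There is
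$\varphi\in\mathscr D(]-1,1[)$ with $\|\varphi\|_s\le1$ and
$$
|\mathcal E(\varphi)|\ge e^\Lambda K^{-s}(c\log L-C).
$$
\end{proposition}

\begin{proof}
Expanding the square shows that $|G(-p,j,q)|^2$ equals $q$ for odd $q$, and
$q(1+(-1)^{j+q/2})$ for even $q$. We may therefore choose $j_0\in\{-1,0\}$ with
$G(-p,\kappa+j_0,q)\ne0$. Fix a smooth function $\eta$ equal to $0$ on
$]-\infty,1]$ and to $1$ on $[2,\infty[$, and set
$$
\psi(x)=\eta(Lx)-\eta(4x),\qquad
\varphi(x)=K^{-s}\,\e\big(K(x-j_0)/q\big)\,\psi(x-j_0).
$$
The support of $\psi$ lies in $[1/L,1/2]$, so $\varphi\in\mathscr D(]-1,1[)$ and
$\varphi(0)=0$. Since $L\le K$, we have $\|\varphi^{(j)}\|_\infty\le C_jK^{j-s}$
for all $j$, hence $\|\varphi\|_s\le C$. For $k=K-n$, $0\le n\le2K$,
$$
\widehat\varphi(2\pi k/q)=K^{-s}\,\e(-kj_0/q)\,\widehat\psi(-2\pi n/q).
$$
From $\|\psi\|_{L^1}+\|\psi'\|_{L^1}\le C$ and $\|\psi''\|_{L^1}\le CL$ we get
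\begin{equation}\label{psihat}
|\widehat\psi(-2\pi n/q)|\le\frac C{(1+n)(1+n/L)}.
\end{equation}
By \eqref{rk}, the same estimate holds for $\psi\,r_k(\cdot+j_0)$, with an
additional factor $hK^3\le1/(\gamma L)$. As $w_k\le e^\Lambda$, it follows that
$$
|S^1(\varphi)|\le Ce^\Lambda K^{-s}\,\frac{\log L}L\le Ce^\Lambda K^{-s}.
$$

By \eqref{psihat}, the terms of $S^0(\varphi)$ with $n=0$ or $n>L$ also
contribute $O(e^\Lambda K^{-s})$. For $1\le n\le L$ we have
$w_{K-n}=e^\Lambda(1+O(n/L))$, and the identity
$i\xi\widehat\psi(\xi)=\widehat{\eta'}(\xi/L)-\widehat{\eta'}(\xi/4)$ yields
$$
\widehat\psi(-2\pi n/q)=\frac{iq}{2\pi n}+O\Big(\frac1L+\frac1{n^2}\Big).
$$
Finally, by \eqref{chi}, the $q$-periodic sequence $\chi(k)\e(-kj_0/q)$ has mean
$G(-p,\kappa+j_0,q)/q$. Summing it against $1/n$, we obtain
$$
\mathcal E(\varphi)=e^\Lambda K^{-s}
\Big(\frac{i}{2\pi}\,G(-p,\kappa+j_0,q)\log L+O(1)\Big).
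$$
It suffices to divide $\varphi$ by a constant.
\end{proof}

We can now state the main result. Like the hypothesis of
\cite[Theorem 3.1]{cssy}, a growth condition is a lower bound imposed on the
orders. The equivalence of (a) and (b) describes all the lower bounds which
guarantee the recovery of the Gauss sum.

\begin{theorem}\label{thm-main}
Let $1\le p<q$ be coprime, $0\le\kappa<q$ and $s>0$. Let $(N_K)$ and $(N'_K)$ be
sequences of positive integers, and put
$$
\Lambda_K=2\pi^2\,\frac{p^2}{q^2}\,K^4\Big(\frac1{N_K}+\frac1{N'_K}\Big).
$$
The following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] $\sup_{K\ge3}\,(\Lambda_K-s\log K+\log\log K)<\infty$.
\item[\rm(b)] For all sequences of integers $n_K\ge N_K$, $n'_K\ge N'_K$ and all
$\varphi\in\mathscr C_0^s$ with $\varphi(0)=1$,
$$
G(-p,\kappa,q)=\lim_{K\to\infty}S_{K,n_K,n'_K}(\varphi).
$$
\end{itemize}
If $\min(N_K,N_K')/K^3\to\infty$, they are also equivalent to
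\begin{itemize}
\item[\rm(c)] the sequence $S_{K,N_K,N'_K}(\varphi)$ is bounded for every
$\varphi\in\mathscr C_0^s$ with $\varphi(0)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The functions with $\varphi(0)=1$ span $\mathscr C^s_0$, so we may work with
arbitrary $\varphi\in\mathscr C_0^s$. Let $\mathcal E_K$, $h_K$, $L_K$ be the
quantities attached to $(K,N_K,N'_K)$.

(a) $\Rightarrow$ (b). Condition (a) is preserved when the orders increase, so
we may take $n_K=N_K$ and $n_K'=N_K'$. It says that
$e^{\Lambda_K}K^{-s}\log K$ is bounded, and it implies $h_K=O(K^{-4}\log K)$.
Hence \eqref{range} holds for large $K$, and by Proposition \ref{prop-upper} the
forms $\mathcal E_K$ are uniformly bounded on $\mathscr C^s_0$. The same
proposition, with $s+1$ in place of $s$, shows that $\mathcal E_K(\varphi)\to0$
for $\varphi\in\mathscr D(]-1,1[)$. We conclude by density.

It is clear that (b) implies (c).

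(c) $\Rightarrow$ (a), when $h_KK^3\to0$. In this case \eqref{range} holds for
large $K$, and $L_K\to\infty$. By the Banach--Steinhaus theorem the forms
$\mathcal E_K$ are uniformly bounded on $\mathscr C^s_0$. Proposition
\ref{prop-lower} then gives $e^{\Lambda_K}K^{-s}\log L_K\le C$ for large $K$.
This forces $\Lambda_K=O(\log K)$, hence $\log L_K\sim\log K$, and (a) follows.

(b) $\Rightarrow$ (a). Take $n_K=\max(N_K,\lceil K^{7/2}\rceil)$ and
$n'_K=\max(N'_K,\lceil K^{7/2}\rceil)$. By the previous step, these sequences
satisfy (a). They are therefore at least $cK^4/\log K$, so they coincide with
$N_K$ and $N_K'$ for large $K$.
\end{proof}

\begin{corollary}
Let $N_K=N'_K$ and $N_K/K^3\to\infty$, and put
$\ell=\liminf_{K\to\infty}N_K(\log K)/K^4$.
\begin{itemize}
\item[\rm(i)] Formula \eqref{recovery} holds for all $p,q,\kappa$ and all
$\varphi\in\mathscr C^s_0$ if and only if $\ell\ge4\pi^2/s$.
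\item[\rm(ii)] For given $p,q,\kappa$, it holds for all $\mathscr C^\infty$
functions supported in $[-1,1]$ if and only if $\ell>0$.
\item[\rm(iii)] If $N_K\ge K^4$, $0<s\le3$ and $\varphi$ is of class
$\mathscr C^s$ with support in $[-1,1]$, the error in \eqref{recovery} is
$O(K^{-s}\log K)$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (a) holds if $s\ell>4\pi^2p^2/q^2$ and fails if
$s\ell<4\pi^2p^2/q^2$. Since $p/q$ is smaller than $1$ and can be arbitrarily
close to $1$, (i) follows. If $\ell>0$, then (a) holds for large $s$, which
gives one half of (ii). Conversely, the Banach--Steinhaus theorem in the
Fr\'echet space of smooth functions supported in $[-1,1]$ bounds the forms
$\mathcal E_K$ uniformly in terms of some norm $\|\cdot\|_s$. As above,
Proposition \ref{prop-lower} gives (a) for this $s$, so $\ell>0$. Assertion
(iii) is contained in Proposition \ref{prop-upper}.
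\end{proof}

\begin{remark}\label{rem-misprint}
In the arXiv version of \cite{cssy}, the formula displayed in Theorem 3.1 differs
from \eqref{defS} in two respects. The binomial coefficients, which are present
in its proof, are omitted, and $kp$ has the opposite sign. With that sign, all
the results above remain true with the same proofs, the limit being the complex
conjugate of $G(-p,\kappa,q)$.
\end{remark}

\section{Supershifts for the Schr\"odinger equation with periodic potential}
\label{sec4}

Let $V(x)=\sum_nc_ne^{inx}$ be real and smooth. We treat equation \eqref{schr}.
The equation with $-\partial_x^2$ in place of $\partial^2_x$, also considered in
\cite{cssy}, reduces to it by complex conjugation and the change of $(V,\omega)$
into $(-V,-\omega)$. For $\omega\in\C$, let
$$
H(\omega)=(-i\partial_x+\omega)^2+V
$$
act in $L^2(\R/2\pi\Z)$, with the Sobolev space of order $2$ as its domain. For
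real $\omega$ this operator is self-adjoint with compact resolvent, and the
evolution of $e^{i\omega x}$ is
$$
\phi^\omega(t,x)=e^{i\omega x}\big(e^{-itH(\omega)}1\big)(x).
$$
The evolution of the superoscillating sequence is
$$
\phi_N^\omega=\sum_{\nu=0}^NC_\nu(N,\omega)\,\phi^{1-2\nu/N}.
$$
We start with an application of the Galilean transform, the tool used in
\cite{dhv,cssy}.

\begin{lemma}\label{lem-entire}
The function $(\omega,t,x)\mapsto\phi^\omega(t,x)$ is continuous on
$\R\times\R^+\times\R$. If $V$ is entire, it extends to a continuous function on
$\C\times\R^+\times\R$ which is entire in $\omega$.
\end{lemma}

\begin{proof}
Let $v(t,y;\omega,z)$ be the solution, periodic in $y$, of
$$
iv_t+v_{yy}=V(y+z+2\omega t)\,v,\qquad v|_{t=0}=1.
$$
For real $\omega$ and $z$ one has $v(t,y;\omega,z)=v(t,y+z;\omega,0)$, and a
direct computation gives
\begin{equation}\label{galileo}
\phi^\omega(t,x)=e^{i\omega x-i\omega^2t}\,v(t,0;\omega,x-2\omega t).
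\end{equation}
The free group is strongly continuous and isometric on the algebra $\mathcal A$
of absolutely convergent Fourier series. In this algebra $v=\sum_nv_n$, where
$v_0=1$ and
$$
v_{n+1}(t)=-i\int_0^te^{i(t-\tau)\partial_y^2}
\big[V(\cdot+z+2\omega\tau)\,v_n(\tau)\big]\,d\tau.
$$
We have $\|v_n(t)\|_{\mathcal A}\le(At)^n/n!$, where $A$ is the maximum of
$\|V(\cdot+z+2\omega\tau)\|_{\mathcal A}$ for $0\le\tau\le t$. This proves the
continuity. If $V$ is entire, then $z\mapsto V(\cdot+z)$ is an entire map with
values in $\mathcal A$. Each $v_n$ is then entire in $(\omega,z)$, and the
series converges locally uniformly for $(t,\omega,z)\in\R^+\times\C^2$. Formula
\eqref{galileo} provides the extension.
\end{proof}

\begin{remark}
It is asserted without proof in \cite[Example 2.11]{reg} that $\phi^\omega$ is
not analytic in $\omega$ for non-constant periodic potentials, a cosine being
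the simplest example. Lemma \ref{lem-entire} shows that entire potentials, the
cosine among them, must be excluded from this assertion.
\end{remark}

The converse requires more work. The next two lemmas are proved under the
hypothesis
\begin{equation}\label{hyp}
\sup_N|\langle\phi_N^\omega,\Phi\rangle|<\infty\qquad
\text{for all }\omega\in\R\text{ and }\Phi\in\mathscr D(]0,\infty[\times\R).
\end{equation}
Let $J=[3/16,5/16]$. For $\omega\in J$ and an eigenvalue $E$ of $H(\omega)$, let
$e^{-i\omega x}\psi_E$ be the orthogonal projection of the function $1$ on the
corresponding eigenspace. Thus
$$
e^{i\omega x}=\sum_E\psi_E(x),\qquad\psi_E''=(V-E)\psi_E.
$$

\begin{lemma}\label{lem-decay}
Under \eqref{hyp}, for every $L>0$,
$$
\sup_{\omega\in J}\ \sum_Ee^{L\sqrt{|E|}}\,\|\psi_E\|_{L^2(0,2\pi)}<\infty.
$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm-converse}, the function
$\omega\mapsto\langle\phi^\omega,\Phi\rangle$ agrees on $[-1,1]$ with an entire
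function $F_\Phi$. Fix $T>0$. The linear map $\Phi\mapsto F_\Phi$, from the
Fr\'echet space of test functions supported in $[T,T+1]\times[-2\pi,2\pi]$ to the
space of entire functions, has a closed graph. Hence there are $C_T$ and
$d=d(T)$ such that, for these test functions,
\begin{equation}\label{cgt}
\sup_{|\omega|\le1}|F_\Phi(\omega)|\le C_T\|\Phi\|_{\mathscr C^d}.
\end{equation}

Let $D$ be the complex disc $|\omega-1/4|\le1/8$. For $\omega\in D$ and integers
$k\ne n$,
$$
|(n+\omega)^2-(k+\omega)^2|=|n-k|\,|n+k+2\omega|\ge|n|/4.
$$
The resolvent of the normal operator $(-i\partial_x+\omega)^2$ thus has norm at
most $8/|n|$ on the circle with center $(n+\omega)^2$ and radius $|n|/8$. By the
Neumann series (see \cite[Chapter VII]{kato}), for $|n|\ge n_0$ the Riesz
projection $P_n(\omega)$ of $H(\omega)$ attached to this circle is holomorphic
near $D$, and lies within $1/2$ of the orthogonal projection on $e^{inx}$. It
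has rank one, and the corresponding eigenvalue $E_n(\omega)$ is holomorphic, with
$$
|E_n(\omega)-(n+\omega)^2|\le\|V\|_\infty.
$$
The eigenfunction $g_n(\cdot,\omega)=P_n(\omega)e^{inx}$ has $L^2$ norm
comparable to $1$. By the eigenvalue equation, each of its $\mathscr C^m$ norms
grows at most polynomially in $n$, uniformly on $D$, and $g_n$ is holomorphic in
$\omega$ with values in each $\mathscr C^m$. Put
$$
g_n^*(x,\omega)=\overline{g_n(x,\bar\omega)},\qquad
a_n(\omega)=\int_0^{2\pi}g_n^*(x,\omega)\,dx.
$$
The functions $a_n$ are holomorphic and uniformly bounded on $D$.

Choose $\theta\in\mathscr D(]T,T+1[)$ with $\int\theta=1$, and
$\zeta\in\mathscr D(]-2\pi,2\pi[)$ with $\sum_l\zeta(x+2\pi l)=1$. The test
function
$$
\Phi_{n,\omega}(t,x)=\theta(t)\,e^{itE_n(\omega)}\,\zeta(x)\,e^{-i\omega x}
g_n^*(x,\omega)
$$
depends holomorphically on $\omega$. For real $\omega\in D$, self-adjointness
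gives
$$
F_{\Phi_{n,\omega}}(\omega)=\langle\phi^\omega,\Phi_{n,\omega}\rangle=a_n(\omega).
$$
The two extreme members are holomorphic in $\omega$, so they agree on $D$. Now
$\im E_n(\omega)=2n\im\omega+O(1)$. On the arc of $\partial D$ where
$n\im\omega\ge|n|/16$, estimate \eqref{cgt} therefore yields
$$
|a_n(\omega)|\le C_T|n|^{C_T}e^{-T|n|/8}.
$$
This arc is one third of the circle, and its harmonic measure at any point of $J$
is at least $1/9$. By subharmonicity of $\log|a_n|$,
$$
\|\psi_{E_n(\omega)}\|_{L^2(0,2\pi)}\le C|a_n(\omega)|
\le C_T|n|^{C_T}e^{-T|n|/72}\qquad(\omega\in J,\ |n|\ge n_0).
$$
The other eigenvalues of $H(\omega)$ lie within $\|V\|_\infty$ of some
$(n+\omega)^2$ with $|n|<n_0$. They are uniformly bounded in size and, by the
min-max principle, in number. As $T$ is arbitrary, the lemma is proved.
\end{proof}

Deducing analyticity from the decay of spectral data, or from bounds on the
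iterates of an operator, is a classical idea \cite{trub,kn}. The difficulty here
is that the relation between $V$ and the $\psi_E$ is nonlinear, so that
singularities of $V$ at a finite distance from the real axis have to be ruled
out.

Let $\rho\in[0,\infty]$ be the half-width of the largest strip $|\im z|<\rho$ to
which $V$ extends holomorphically, with $\rho=0$ if there is none. For $r=0$ or
$0<r<\rho$, set
$$
\mu(r)=\Big(1+\max_{|\im z|\le r}|V(z)|\Big)^{1/2},\qquad
I(r)=\int_0^r\mu(y)\,dy.
$$
For $\omega\in J$ we define functions $f_j$ of $z$ by
\begin{equation}\label{rec}
f_0=e^{i\omega z},\qquad f_{j+1}=(V-\omega^2)f_j-f_j''.
\end{equation}
In particular $f_1=Vf_0$.

\begin{lemma}\label{lem-key}
Assume \eqref{hyp} and $\rho<\infty$. There is $C$ such that, for all $r$ as
above, $|\im z|\le r$, $\omega\in J$ and $j\ge0$,
\begin{equation}\label{key}
|f_j(z)|+\frac{|f_j'(z)|}{\mu(r)}\le C\,(2j)!\,e^{I(r)}.
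\end{equation}
\end{lemma}

\begin{proof}
As a solution of a linear differential equation, $\psi_E$ extends to the strip
where $V$ is holomorphic. For real $x$ and $0\le y\le r$, put
$$
Q(y)=\mu(y)+\sqrt{|E|},\qquad
Z(y)=|\psi_E(x\pm iy)|+\frac{|\psi_E'(x\pm iy)|}{Q(y)}.
$$
Since $Q$ is nondecreasing and $|V(x\pm iy)-E|\le Q(y)^2$, the upper right
derivative of the continuous function $Z$ is at most $QZ$. Moreover
$Z(0)\le C(1+|E|)\|\psi_E\|_{L^2(0,2\pi)}$, by the differential equation and
Sobolev's inequality. Gronwall's lemma gives, for $|\im z|\le r$,
$$
|\psi_E(z)|+\frac{|\psi_E'(z)|}{\mu(r)}
\le C(1+|E|)^2\,e^{I(r)+\rho\sqrt{|E|}}\,\|\psi_E\|_{L^2(0,2\pi)}.
$$
By Lemma \ref{lem-decay}, the series $\sum_E(E-\omega^2)^j\psi_E$ converge
uniformly for $|\im z|\le r$, together with two derivatives. By induction on
$j$, their sums are the $f_j$. Finally
$|E-\omega^2|^j\le(2j)!\,e^{1+\sqrt{|E|}}$, and \eqref{key} follows from Lemma
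\ref{lem-decay} with $L=\rho+2$.
\end{proof}

\begin{theorem}\label{thm-periodic}
Let $V$ be real, smooth and $2\pi$-periodic. The following assertions are
equivalent.
\begin{itemize}
\item[\rm(a)] $V$ is the restriction of an entire function.
\item[\rm(b)] $\phi^\omega_N(t,x)\to\phi^\omega(t,x)$ locally uniformly in
$(\omega,t,x)\in\R\times\R^+\times\R$.
\item[\rm(c)] For every $\omega\in\R$, $\phi_N^\omega\to\phi^\omega$ in
$\mathscr D'(]0,\infty[\times\R)$.
\item[\rm(d)] For every $\omega\in\R$, the sequence $(\phi^\omega_N)_N$ is bounded
in $\mathscr D'(]0,\infty[\times\R)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem-entire} and Kantorovich's theorem give (a) $\Rightarrow$ (b), and
(b) $\Rightarrow$ (c) $\Rightarrow$ (d) is clear. We now assume (d), which is
\eqref{hyp}, together with $\rho<\infty$, and derive a contradiction from
\eqref{key}. In Steps 1 and 3 we take $\omega=1/4$ and write $W=V-\omega^2$.

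\medskip\noindent
{\it Step 1: $\rho>0$, and $I(r)\to\infty$ as $r\to\rho$.}
We use a majorant argument of Cauchy--Kovalevskaya type. Suppose that, at some
point $z$ and for some $A\ge1$,
\begin{equation}\label{point}
|e^{-i\omega z}|\le A,\qquad|f_j(z)|+|f_j'(z)|\le A\,(2j)!\quad(j\ge1).
\end{equation}
We claim that, with $B=4A$,
\begin{equation}\label{ck}
|f_j^{(m)}(z)|\le A\,4^jB^m(2j+m-2)!\qquad(j\ge1,\ m\ge0).
\end{equation}
This holds for $m=0,1$, because $2j(2j-1)\le4^j$. Assume it for all orders up to
$m$. Since $W=e^{-i\omega z}f_1-\omega^2$, Leibniz's rule gives
\begin{equation}\label{Wder}
|W^{(l)}(z)|\le12A^2B^l\,l!
\end{equation}
for $l\le m$. We differentiate $f_j''=Wf_j-f_{j+1}$ exactly $m$ times and use
$$
\binom ml\,l!\,(2j+m-l-2)!\le(2j+m-2)!.
$$
This yields
\begin{align*}
|f_j^{(m+2)}(z)|&\le A\,4^jB^m\big(12A^2(m+1)(2j+m-2)!+4\,(2j+m)!\big)\\
&\le A\,4^jB^{m+2}(2j+m)!.
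\end{align*}
Thus \eqref{ck} and \eqref{Wder} hold at all orders.

By \eqref{key} with $r=0$, condition \eqref{point} holds uniformly on $\R$. Hence
$V$ is real analytic and $\rho>0$. If $I$ were bounded on $[0,\rho[$, then
\eqref{key} with $j=1$ would show that $V$, and so $\mu$, is bounded. Then
\eqref{point} and \eqref{Wder} would hold uniformly for $|\im z|<\rho$, and $V$
would extend to a wider strip. This contradicts the definition of $\rho$.

We may therefore define $r_k\in\,]0,\rho[$ by $I(r_k)=2^k$, $k\ge1$. With
$\mu_k=\mu(r_k)$ and $\delta_k=r_{k+1}-r_k$, we have
\begin{equation}\label{dyadic}
\delta_k\to0,\qquad\mu_k\to\infty,\qquad
\delta_k\mu_k\le2^k\le\delta_k\mu_{k+1}.
\end{equation}

\medskip\noindent
{\it Step 2: there is $\beta\ge1$ such that $\mu_{k+1}\le\beta\mu_k$ for
infinitely many $k$.}
Here we let $\omega$ vary. By \eqref{rec},
$$
e^{-i\omega z}f_{m+1}=(V-\partial_z^2-2i\omega\partial_z)^m\,V
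$$
is a polynomial in $\omega$ of degree at most $m$, in which the coefficient of
$\omega^m$ is $(-2i)^mV^{(m)}(z)$. Since $J$ has length $1/8$, Chebyshev's
inequality bounds this coefficient by $32^m$ times the maximum modulus of the
polynomial on $J$. From \eqref{key} we get, for $|\im z|\le r<\rho$,
$$
|V^{(m)}(z)|\le C\,16^m(2m+2)!\,e^{I(r)}\le C(16m)^{2m}e^{I(r)}.
$$
We compute the Fourier coefficients of $V^{(m)}$ on the lines $\im z=\pm r$ and
choose $m=\lfloor\sqrt{|n|}/(16e)\rfloor$. The result is
$$
|c_n|\,e^{|n|r}\le C\exp\Big(I(r)-\frac{\sqrt{|n|}}{8e}\Big).
$$
Consequently there is an integer $C_1$, independent of $k$, such that the
trigonometric polynomial $V_k(z)=\sum_{|n|\le C_14^k}c_ne^{inz}$ satisfies
$|V-V_k|\le1$ for $|\im z|\le r_{k+1}$. In particular $|V_k|\le\mu_k^2$ for
$|\im z|\le r_k$. By the maximum principle,
$|V_k|\le\exp(C_14^k\delta_k)\mu_k^2$ for $|\im z|\le r_{k+1}$. With
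\eqref{dyadic}, this gives
$$
\mu_{k+1}^2\le3\exp\big(C_18^k/\mu_k\big)\,\mu_k^2.
$$
If $\mu_{k+1}/\mu_k$ tended to infinity, $8^k/\mu_k$ would tend to $0$, and the
last inequality would show that $\mu_{k+1}/\mu_k$ is bounded. This proves the
assertion.

\medskip\noindent
{\it Step 3: the contradiction.}
As in Wiman--Valiron theory, we work near a point of maximum modulus. Take a
large $k$ as in Step 2, write $\mu=\mu_k$ and $\delta=\delta_k$, and choose $z_0$
with $|\im z_0|\le r_k$ and $|V(z_0)|=\mu^2-1$. Then $|W(z_0)|\ge3\mu^2/4$, while
$|W|\le\beta^2\mu^2$ for $|z-z_0|\le\delta$. By the Schwarz lemma,
$$
\mu^2/2\le|W(z)|\le\beta^2\mu^2\qquad\text{for }|z-z_0|\le\delta/(8\beta^2).
$$
Let $\tau=16\beta/\mu$ and $n=\lfloor\delta/(8\beta^2\tau)\rfloor$. By
\eqref{dyadic}, $\delta\mu\ge2^k/\beta$, so that $c\,2^k\le n\le\delta\mu$. For
$0\le l\le n$, put
$$
b(j,l)=\max_{|z-z_0|\le l\tau}|f_j(z)|.
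$$
If $l<n$, Cauchy's inequality gives $|f_j''|\le2\tau^{-2}b(j,l+1)$ for
$|z-z_0|\le l\tau$. We use the relation $f_{j+1}=Wf_j-f_j''$ first to estimate
$f_{j+1}$, and then to estimate $f_j$:
\begin{align}
b(j+1,l)&\le2\beta^2\mu^2\,b(j,l+1),\label{up}\\
b(j,l)&\le\frac2{\mu^2}\,b(j+1,l)+\frac1{64\beta^2}\,b(j,l+1).\label{down}
\end{align}
Iterating \eqref{down} $n$ times, we obtain
\begin{equation}\label{iter}
e^{-\rho}\le b(0,0)\le\sum_{j=0}^n\binom nj\Big(\frac2{\mu^2}\Big)^j
\Big(\frac1{64\beta^2}\Big)^{n-j}b(j,n-j).
\end{equation}
By \eqref{up},
$$
b(j,n-j)\le(2\beta^2\mu^2)^j\,b(0,n)\le e^\rho(2\beta^2\mu^2)^j.
$$
The terms of \eqref{iter} with $j\le n/2$ therefore contribute at most
$e^\rho\,2^n16^{-n/2}=e^\rho2^{-n}$. For $j>n/2$ we use \eqref{key} with
$r=r_{k+1}$, which gives $b(j,n-j)\le C(2n)^{2j}\exp(2^{k+1})$. Since
$n\le\delta\mu$ and $8\delta^2\le1$, these terms contribute at most
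$$
C\exp(2^{k+1})\,2^n(8\delta^2)^{n/2}\le C\exp(2^{k+1})\,(6\delta)^n.
$$
As $n\ge c\,2^k$ and $\delta\to0$, the right side of \eqref{iter} tends to $0$
when $k\to\infty$ along the indices of Step 2. This is impossible, so
$\rho=\infty$.
\end{proof}

For the remaining potentials, convergence is restored by testing against Gevrey
functions.

\begin{proposition}\label{prop-ultra}
Let $V$ be any real, smooth and $2\pi$-periodic potential. Let
$\Phi\in\mathscr D(]0,\infty[\times\R)$ satisfy
$\|\partial_t^m\Phi\|_\infty\le C^{m+1}(m!)^\sigma$ for all $m$, with
$1<\sigma<2$. Then
$\langle\phi_N^\omega,\Phi\rangle\to\langle\phi^\omega,\Phi\rangle$, locally
uniformly in $\omega\in\R$.
\end{proposition}

\begin{proof}
By Kantorovich's theorem, it suffices to show that
$\langle\phi^\omega,\Phi\rangle$ extends to an entire function of $\omega$.
Repeated integration by parts shows that
$\widehat\Phi(z,x)=\int\Phi(t,x)e^{-itz}dt$ satisfies
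$$
|\widehat\Phi(z,x)|\le C\exp\big(C|\im z|-c|z|^{1/\sigma}\big).
$$
Fix $R>0$, let $R'=R+(1+\|V\|_\infty)^{1/2}$, and consider the parabola
$\Gamma=\{(\xi+iR')^2\,;\,\xi\in\R\}$. For $|\omega|<R$, $z\in\Gamma$ and
$n\in\Z$ one has $|z-(n+\omega)^2|\ge(R'-R)^2$. Hence $(z-H(\omega))^{-1}$ has
norm at most $1$ and is holomorphic in $\omega$. On and inside $\Gamma$ we have
$|\im z|\le2R'|z|^{1/2}$, so $\widehat\Phi$ decreases rapidly there, because
$\sigma<2$. It follows that
$$
\frac1{2i\pi}\int_\Gamma\int_\R\widehat\Phi(z,x)\,e^{i\omega x}
\big((z-H(\omega))^{-1}1\big)(x)\,dx\,dz,
$$
where $\Gamma$ is oriented positively around its interior, is holomorphic for
$|\omega|<R$. For real $\omega$ the spectrum of $H(\omega)$ lies inside $\Gamma$.
Expanding $1$ in eigenfunctions and applying Cauchy's formula, we see that the
integral equals $\langle\phi^\omega,\Phi\rangle$. Since $R$ is arbitrary, the
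proof is complete.
\end{proof}

\begin{remark}
Two points are not settled here. Theorem \ref{thm-main} determines the optimal
growth condition, but its criterion (c) for an individual pair of sequences
assumes $\min(N_K,N_K')/K^3\to\infty$. We have not excluded accidental
convergence for some particular sequence of smaller orders. Next, Theorem
\ref{thm-periodic} concerns the whole half-line $t>0$, as does the question in
\cite{cssy}, and Lemma \ref{lem-decay} uses arbitrarily large times. We do not
know whether the supershift property on a bounded time interval already forces
$V$ to be entire.
\end{remark}

\end{document}
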